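\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
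\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\title[Sharp control theorems]{Sharp control theorems for $\ell$-adic Lie extensions of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a global function field $F$ of characteristic $p$ and let $K/F$ be an $\ell$-adic Lie extension ramified at finitely many places. For $\ell\neq p$ we compute, with no further hypothesis, the coranks of the kernel and cokernel of $\Sel_A(F')_\ell\to\Sel_A(K)_\ell^{\Gal(K/F')}$ for every finite subextension $F'$. Both groups are finite exactly when $V_\ell A$ shares no constituent with the adjoint representation of $\Gal(K/F')$. The cokernel alone is finite for every $K$ exactly when the Selmer corank equals the analytic rank. We also decide when these groups have bounded exponent, provided $K/F$ has dimension at least $3$ and contains the constant $\Z_\ell$-extension. For $\ell=p$ we compute the corank of the kernel, whatever the reduction of $A$.
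\end{abstract}

\maketitle

\noindent{\bf MSC (2020):} 11R23 (primary), 11R58, 11G10 (secondary).

\noindent{\bf Keywords:} control theorems, Selmer groups, function fields, Frobenius weights.

\section{Introduction}

A control theorem compares the Selmer group at the top of an infinite tower with the Selmer groups of its finite layers. In Mazur's theorem for $\Z_\ell$-extensions of number fields \cite{Ma}, the comparison maps have finite kernels and cokernels of bounded order. In a general $\ell$-adic Lie extension both finiteness and boundedness can fail, and Greenberg \cite{Gr} found sufficient conditions for them over number fields.

Here $F$ is a global function field of characteristic $p$ and $A/F$ is an abelian variety of dimension $g$. We take a Galois extension $K/F$, ramified at finitely many places, whose group $G$ is an $\ell$-adic Lie group of dimension $d\geqslant1$. Our subject is the family of restriction maps
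\[ a_{K/F'}:\Sel_A(F')_\ell\longrightarrow \Sel_A(K)_\ell^{\Gal(K/F')}, \]
where $F'$ runs through the finite extensions of $F$ in $K$.

For $\ell\neq p$, Bandini and Valentino \cite[Theorems 3.2 and 3.7]{BV} proved that the kernel and cokernel are cofinitely generated over $\Z_\ell$, and that they are finite if $A[\ell^\infty](K)$ is finite or $K=F(A[\ell^\infty])$. When the ramified and bad places have open decomposition groups, they bound the two coranks by multiples of $\corank A[\ell^\infty](K)$; the factors are at least $d$ and $d(d-1)/2$ respectively \cite[Corollary 3.5]{BV}. For $\ell=p$ they obtain similar results under ordinarity assumptions \cite[Theorem 5.3]{BV}, extending work of Tan \cite{Tan}. Later Witte \cite{Wi} and Deng, Kezuka, Li and Lim \cite{DKLL} proved the $\mathfrak M_H(G)$-conjecture for $\ell\neq p$. The latter paper contains a control theorem for the constant $\Z_\ell$-extension, while for general $K$ it keeps the finiteness of the groups $H^i(G,A[\ell^\infty](K))$ as a hypothesis.

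We replace these sufficient conditions by exact ones. The tool is the theory of Frobenius weights, applied to the Lie algebra $\g$ of $G$ and to its nilpotent radical $\n=[\g,\operatorname{rad}\g]$. Pridham \cite{Pr} deduced from the theorems of Deligne and Lafforgue that unipotent radicals of monodromy groups have negative weights; Lemma \ref{Structure} is a Lie algebra version of his result. The use of weights and of Lie algebra cohomology to make Galois cohomology vanish is classical (see \cite{Se}, \cite{Ja}).

The paper is organized as follows. Section \ref{SecNot} fixes the notation and states the results that we quote. In Section \ref{SecCT} we prove the following (see Theorem \ref{CT} and Example \ref{Sharp}).

\begin{thm}\label{A}
Let $\ell\neq p$. For every $F'$,
\[ \corank\Coker(a_{K/F'})\leqslant\corank\Ker(a_{K/F'})=\dim\Hom_{G_{F'}}(\n,V_\ell A). \]
The last number is at most $(d-1)\corank A[\ell^\infty](K)\leqslant 2g(d-1)$, and the value $2g(d-1)$ occurs for all $d$ and $g$. The kernel and the cokernel are both finite if and only if the $G_{F'}$-representations $\g$ and $V_\ell A$ have no irreducible constituent in common.
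\end{thm}

It follows that, in a given tower, all failures of finiteness are caused by at most $d-1$ simple abelian varieties (Corollary \ref{Few}). Section \ref{SecCoker} turns to the cokernel alone (see Theorem \ref{CokerThm}).

\begin{thm}\label{B}
Let $\ell\neq p$. The corank of $\Coker(a_{K/F'})$ is at most that of the image of $\Ker(a_{K/F'})$ in the Tate--Shafarevich group $\Sha(A/F')$. In particular the cokernel is finite, for every $K$, if $\Sha(A/F')[\ell^\infty]$ is finite. Moreover, for a given $A/F$, the group $\Coker(a_{K/F})$ is finite for every $K$ if and only if
\[ \ord_{s=1}L(A/F,s)=\corank\Sel_A(F)_\ell. \]
\end{thm}

This equality is a consequence of the Birch and Swinnerton-Dyer conjecture and is open in general. We do not prove it. The theorem shows that it is exactly what unconditional finiteness of the cokernel amounts to.

Section \ref{SecBound} deals with the uniformity in Mazur's theorem (see Theorem \ref{Bounded}, which also treats orders).

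\begin{thm}\label{C}
Let $\ell\neq p$ and $d\geqslant3$, and assume that $K$ contains the constant $\Z_\ell$-extension of $F$. A single power of $\ell$ kills the kernels and cokernels of all the $a_{K/F'}$ if and only if $A[\ell^\infty](K)$ is finite and $A[\ell](K_w)=0$ at every place $w$ with infinite inertia group.
\end{thm}

Finally, Section \ref{Secp} treats $\ell=p$, with no assumption on the reduction of $A$ (see Theorem \ref{CTp}).

\begin{thm}\label{D}
Let $\ell=p$, and let $\n_0$ be the nilpotent radical of the quotient of $\g$ by the span of the Lie algebras of all inertia groups. For every $F'$,
\[ \corank\Ker(a_{K/F'})=\dim\Hom_{\Gal(K/F')}\big(\n_0,V_p(A[p^\infty](K))\big). \]
If all inertia groups are finite, this number also bounds the corank of the cokernel.
\end{thm}

With infinite inertia the coranks of the cokernels can be unbounded, even under the ordinarity assumptions of \cite{BV} (Example \ref{Unbounded}).

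\section{Setting and notations}\label{SecNot}

\subsection{Fields}
Let $\F_q$ be the constant field of $F$ and $F_\infty$ the constant $\Z_\ell$-extension of $F$. The absolute Galois group of a field $L$ is $G_L$. We fix a finite nonempty set $S$ of places of $F$ containing those which ramify in $K$ and those of bad reduction for $A$. Let $F_S$ be the maximal extension unramified outside $S$. For $F\subseteq L\subseteq F_S$ put $\pi_L=\Gal(F_S/L)$ and $\ov\pi_L=\Gal(F_S/L\ov\F_q)$.

The letter $F'$ always denotes a finite extension of $F$ in $K$. We attach to it:
\begin{itemize}
\item[-] the group $G'=\Gal(K/F')$ and the image $H'$ of $\ov\pi_{F'}$ in $G'$;
\item[-] the geometric Frobenius $\phi$, which generates $\pi_{F'}/\ov\pi_{F'}\simeq\widehat\Z$ and its quotient $G'/H'$;
\item[-] the affine curve $\ov U{}'$ over $\ov\F_q$ with function field $F'\ov\F_q$ from which the points above $S$ have been removed, so that $\pi_1(\ov U{}')=\ov\pi_{F'}$.
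\end{itemize}
For a place $w$ of $K$, the field $K_w$ is the union of the completions of the finite layers. We write $G_w\supseteq I_w$ for the decomposition and inertia groups in $G$, and $G'_w=G'\cap G_w$. Let $R$ be the set of places $w$ for which $I_w$ is infinite.

\subsection{Lie groups and Lie algebras}
Representations are continuous and finite dimensional over $\Q_\ell$ or $\ov\Q_\ell$. \emph{Constituents} are irreducible subquotients over $\ov\Q_\ell$. The group $G$ acts on $\g$ and $\n$ by the adjoint action. The ideal $\n$ is nilpotent, it is the radical of $[\g,\g]$, and $\g/\n$ is reductive \cite[\S\S5--6]{Bo}. In particular $\dim\n\leqslant d-1$. We need two facts on cohomology.
\begin{itemize}
\item[(L1)] If $\Pi$ is a compact $\ell$-adic Lie group, there is a functorial isomorphism $H^i(\Pi,M)\simeq H^i(\operatorname{Lie}\Pi,M)^\Pi$ \cite[V.2.4.10]{Laz}.
\item[(L2)] If $\h$ is a Lie algebra with radical $\mathfrak r$, the restriction $H^i(\h,M)\to H^i(\mathfrak r,M)^\h$ is bijective for $i=1$ and injective for $i=2$. This follows from the Hochschild--Serre spectral sequence, because $H^1$ and $H^2$ of a semisimple Lie algebra vanish.
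\end{itemize}

\subsection{Modules}
Coranks are taken over $\Z_\ell$. On cofinitely generated $\Z_\ell$-modules the functor $V_\ell(M)=\Hom_{\Z_\ell}(\Q_\ell,M)$ is exact, and $\dim V_\ell(M)=\corank M$. Suppose that a profinite group $\Pi$ has finite cohomology groups for all finite $\ell$-primary coefficients. If $M$ is a discrete $\Pi$-module, cofinitely generated over $\Z_\ell$, then $H^i(\Pi,M)$ is cofinitely generated and
\begin{equation}\label{Rational}
V_\ell\big(H^i(\Pi,M)\big)=H^i\big(\Pi,V_\ell(M)\big).
\end{equation}
This applies to compact $\ell$-adic Lie groups and, for $\ell\neq p$, to $\pi_{F'}$ and $\ov\pi_{F'}$. We write $M^\phi$ and $M_\phi$ for the kernel and cokernel of $\phi-1$, and we put
\[ D=A[\ell^\infty](K),\qquad W=V_\ell(D). \]

For $\ell\neq p$ let $V=V_\ell A$, so that $W=V^{G_K}$. By the theorem of Zarhin and Mori \cite[XII.2.5]{MB}, the rational Tate module of an abelian variety over $F'$ is semisimple, and $\Hom_{G_{F'}}(V_\ell A_1,V_\ell A_2)=\Hom_{F'}(A_1,A_2)\otimes\Q_\ell$. In particular $W$ is a direct summand of $V$.

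\subsection{Weights}
In this subsection we assume
\begin{equation}\tag{$*$}
\ell\neq p\quad\text{or}\quad R=\emptyset.
\end{equation}
Fix an isomorphism $\iota:\ov\Q_\ell\simeq\mathbb C$. A representation of $G'$ is \emph{pure of weight} $m\in\mathbb R$ if, for almost all places $x$ of $F'$, the eigenvalues $\alpha$ of the geometric Frobenius at $x$ satisfy $|\iota\alpha|=q_x^{m/2}$, where $q_x$ is the order of the residue field. We use the following two theorems.
\begin{itemize}
\item[(W1)] Every irreducible $\ov\Q_\ell$-representation of $G'$ is pure.
\item[(W2)] If $M$ is pure of weight $m$, the eigenvalues of $\phi$ on $H^1(H',M)$ have weight at least $m+1$.
\end{itemize}
For $\ell\neq p$, (W1) is \cite[VII.6]{Laf}, after twisting to make the determinant of finite order. Statement (W2) is \cite[3.3.5 and 3.3.10]{De}, since $H^1(H',M)\subseteq H^1(\ov U{}',M)$.

For $\ell=p$, both statements can be checked over a finite Galois extension of $F'$, so we may assume that $K/F'$ is everywhere unramified. Then $M$ corresponds to a unit-root $F$-isocrystal on a projective curve \cite{Cr}, and (W1) follows from Abe's Langlands correspondence \cite{Ab} together with \cite{Laf}. The geometric \'etale $H^1$ of $M$ is the unit-root part of the rigid $H^1$ \cite{EL}, and the latter is pure of weight $m+1$ \cite{Ke}. This gives (W2).

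The \emph{weights} of a representation are those of its constituents. They add in tensor products and change sign under duality. The representation $W$ is pure of weight $-1$ by Weil's theorem, since $D$ injects into the reduction of $A$ at almost all places. (For $\ell=p$ this holds at the good places where the $p$-rank is the generic one: there reduction on the geometric points of $A[p^n]$ is a surjection between sets of equal size.)

\subsection{Selmer groups and the fundamental sequence}
Let $B$ be the dual of $A$. As usual
\[ \Sel_A(F')_\ell=\Ker\Big\{H^1_{fl}(F',A[\ell^\infty])\to\prod_{v'}H^1(F'_{v'},A)\Big\}, \]
and for infinite extensions one takes direct limits. The group $\Sel_A(F')_\ell$ is a cofinitely generated extension of $\Sha(A/F')[\ell^\infty]$ by $A(F')\otimes\Q_\ell/\Z_\ell$. For each place $v'$ of $F'$ choose $w|v'$ and put
\[ \cK_{v'}=H^1(G'_w,A(K_w))[\ell^\infty]. \]
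The snake lemma and the Hochschild--Serre spectral sequence give, as in \cite{BV}, an exact sequence
\begin{equation}\label{Snake}
0\to\Ker(a_{K/F'})\to H^1(G',D)\to\cK\to\Coker(a_{K/F'})\to H^2(G',D),
\end{equation}
where $\cK$ is a subgroup of $\prod_{v'}\cK_{v'}$.

If $w\notin R$, the maximal unramified extension of $K_w$ is discretely valued. Let $\Phi_w$ be the component group of the N\'eron model of $A$ over it.

\begin{lem}\label{FinInertia}
Let $\ell$ be any prime and let $w\notin R$ lie above the place $v$ of $F$. Then $\cK_{v'}$ is finite and is killed by a positive integer independent of $F'$. It vanishes if $\ell\nmid|I_w||\Phi_w|$, in particular if $v\notin S$.
\end{lem}

\begin{proof}
Let $G''\subseteq G'_w$ be an open subgroup with $G''\cap I_w=1$, and let $E$ be its fixed field in $K_w$. Then $K_w/E$ is unramified. By \cite[I.3.8]{Mi}, the group $H^1(G'',A(K_w))$ embeds in $H^1(E^{unr}/E,\Phi_w)$, which is finite and killed by $|\Phi_w|$.

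Fix a torsion-free open normal subgroup $G_0$ of $G$ and take $G''=G'_w\cap G_0$. Then $[G:G_0]|\Phi_w|$ kills $\cK_{v'}$. The kernel of the restriction to $G''$ is $H^1(E/F'_{v'},A(E))$, which is dual to $B(F'_{v'})/N_{E/F'_{v'}}B(E)$ by \cite[Corollary 2.3.3]{Tan}. The norm has surjective differential, hence open image, so this quotient is finite.

If $\ell\nmid|I_w|$, we may instead choose $G''$ to contain an $\ell$-Sylow subgroup of $G'_w$. Restriction to $G''$ is then injective on $\ell$-primary parts, which proves the last claim.
\end{proof}

\section{Control theorem for $\ell\neq p$}\label{SecCT}

The first two results only require $(*)$, and they will be used again for $\ell=p$. Put $\fa=\n/[\n,\n]$.

\begin{lem}\label{Structure}
Assume $(*)$.
\begin{itemize}
\item[\bf 1.] The Lie algebra $\h$ of $H'$ is $[\g,\g]$.
\item[\bf 2.] Let $M$ be a representation of $G'$ on which $\n$ acts trivially. Then $H^1(H',M)=\Hom_{H'}(\n,M)$, compatibly with $\phi$. Moreover $\Hom_{G'}(\n,M)\neq0$ if and only if $M$ and $\fa$ have a common constituent.
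\item[\bf 3.] The representation $\g/\n$ is pure of weight $0$. The weights of $\fa$ are at most $-1$ and those of $[\n,\n]$ are at most $-2$.
\end{itemize}
\end{lem}

\begin{proof}
{\bf 1.} Since $G'/H'$ is abelian, $[\g,\g]\subseteq\h$. For the converse we may shrink $G'$. So we assume that $G'$ is torsion-free and that $\g\to\g/[\g,\g]$ is the differential of a homomorphism $G'\to\g/[\g,\g]$. By class field theory the image of $H'$ under it is finite. Indeed, for $\ell\neq p$ the local units at $S$ have finite $\ell$-part, while for $\ell=p$ the extension $K/F'$ is unramified; in both cases the group of divisor classes of degree zero is finite. Hence $\h\subseteq[\g,\g]$.

{\bf 2.} By part 1 the radical of $\h$ is $\n$, so (L1) and (L2) give $H^1(H',M)=\Hom_{H'}(\fa,M)$. An $H'$-equivariant map $\n\to M$ is $\n$-equivariant, so it kills $[\n,\n]$. This proves the formula and the ``only if'' statement.

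Both $\fa$ and $M$ are semisimple under $H'$, because $\h$ acts on them through the semisimple algebra $\h/\n$. If they have a common $G'$-constituent $N$, it follows that $\End_{H'}(N)$ is a $\phi$-equivariant subquotient of $\Hom_{H'}(\fa,M)$, after extending scalars. As $\phi$ fixes the identity of $N$, it has the eigenvalue $1$ on $\Hom_{H'}(\fa,M)$. An eigenvector is a nonzero $G'$-equivariant map.

{\bf 3.} Under a small open subgroup of $G$, the space $(\g/\n)\otimes\ov\Q_\ell$ is the direct sum of its centre, which is a trivial representation, and of its simple ideals. These are irreducible with trivial determinant, so they have weight $0$ by (W1).

Let $M$ be a constituent of $\fa$, of weight $m$. By part 2, $\phi$ has the eigenvalue $1$ on $H^1(H',M)$, so (W2) gives $m+1\leqslant0$. Finally, the $j$-th graded piece of the lower central series of $\n$ is a quotient of $\fa^{\otimes j}$, so its weights are at most $-j$.
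\end{proof}

\begin{prop}\label{Cohomology}
Assume $(*)$ and put $P=H^1(H',W)$. Then $\n$ acts trivially on $W$, so that $P=\Hom_{H'}(\n,W)$, and
\[ H^1(G',W)=P^\phi=\Hom_{G'}(\n,W),\qquad H^2(G',W)=P_\phi. \]
These two spaces have the same dimension. They vanish if and only if the $G'$-representations $\g$ and $W$ have no common constituent.
\end{prop}

\begin{proof}
We may assume $W\neq0$. The action map $\n\otimes W\to W$ is equivariant. Its source has weights at most $-2$ and its target has weight $-1$, so it is zero.

The character $\det W$ has nonzero weight, hence infinite order. Therefore $\g\neq[\g,\g]$, and $G'/H'$ is infinite by Lemma \ref{Structure}. It is thus the quotient of $\widehat\Z$ by a subgroup of order prime to $\ell$, and the Hochschild--Serre spectral sequence reduces to
\[ 0\to H^{i-1}(H',W)_\phi\to H^i(G',W)\to H^i(H',W)^\phi\to0. \]
The space $H^0(H',W)$ has weight $-1$. By (L1) and (L2), the space $H^2(H',W)$ is a subquotient of $\Hom(\bigwedge^2\n,W)$, whose weights are at least $2-1=1$. So $\phi-1$ is invertible on both, and the two formulas follow. Clearly $\dim P^\phi=\dim P_\phi$.

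A common constituent of $\g$ and $W$ has weight $-1$, so it occurs in $\fa$ by part 3 of Lemma \ref{Structure}. Part 2 of that lemma gives the last statement.
\end{proof}

From now until the end of Section \ref{SecBound} we assume $\ell\neq p$. The local Kummer maps are then zero. For $F\subseteq L\subseteq K$ we have (see \cite[I.6]{Mi})
\begin{equation}\label{SelS}
\Sel_A(L)_\ell=\Ker\Big\{H^1(\pi_L,A[\ell^\infty])\to\prod_{x|S}H^1(L_x,A[\ell^\infty])\Big\}.
\end{equation}

\begin{lem}\label{Local}
Let $w|v'|v$ be places of $K$, $F'$ and $F$.
\begin{itemize}
\item[\bf 1.] If $w\in R$, then $\dim G_w=2$ and $G_{K_w}$ has order prime to $\ell$.
\item[\bf 2.] The groups $H^1(F'_{v'},A[\ell^\infty])$ and $H^1(K_w,A[\ell^\infty])^{G'_w}$ are finite.
\end{itemize}
\end{lem}

\begin{proof}
{\bf 1.} An $\ell$-Sylow subgroup of $G_{F_v}$ has the form $T\rtimes\Z_\ell$, where $T\simeq\Z_\ell$ is its inertia subgroup and the action on $T$ is faithful. If $I_w$ is infinite, then $T$ injects into $G_w$. A normal subgroup meeting $T$ trivially centralizes $T$, so it is trivial. Hence the whole Sylow subgroup injects into $G_w$, which gives both claims.

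{\bf 2.} By local duality \cite[I.3.4]{Mi}, the first group is dual to the $\ell$-adic completion of $B(F'_{v'})$. This is finite, because $B(F'_{v'})$ has an open pro-$p$ subgroup. The second group is zero if $w\in R$. Otherwise $\dim G_w\leqslant1$, and we use the exact sequence
\[ H^1(F'_{v'},A[\ell^\infty])\to H^1(K_w,A[\ell^\infty])^{G'_w}\to H^2(G'_w,A[\ell^\infty](K_w)), \]
whose last term is finite by \eqref{Rational} and (L1).
\end{proof}

Put $\cH=H^1(\ov\pi_{F'},V)=H^1(\ov U{}',V)$. Since $W$ is a direct summand of $V$, inflation embeds $P$ in $\cH$ as a $\phi$-stable subspace.

\begin{thm}\label{CT}
There are natural isomorphisms
\[ V_\ell\big(\Sel_A(F')_\ell\big)=\cH^\phi,\qquad V_\ell\big(\Ker(a_{K/F'})\big)=P^\phi=\Hom_{G_{F'}}(\n,V), \]
\[ V_\ell\big(\Coker(a_{K/F'})\big)=\Ker\{P_\phi\to\cH_\phi\}. \]
Consequently
\[ \corank\Coker(a_{K/F'})\leqslant\corank\Ker(a_{K/F'})\leqslant(d-1)\corank D. \]
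Both groups are finite if and only if the $G_{F'}$-representations $\g$ and $V$ have no common constituent.
\end{thm}

\begin{proof}
\emph{The local conditions.} By \eqref{SelS} and Lemma \ref{Local}, the group $\Sel_A(F')_\ell$ has finite index in $H^1(\pi_{F'},A[\ell^\infty])$. A class in $H^1(\pi_K,A[\ell^\infty])^{G'}$ is a Selmer class as soon as it vanishes at one place $w$ above each of the finitely many $v'|S$, and its localization at $w$ is fixed by $G'_w$. So, by the same lemma, $\Sel_A(K)_\ell^{G'}$ has finite index in $H^1(\pi_K,A[\ell^\infty])^{G'}$.

\emph{The global terms.} All the terms of the five-term sequence for $\pi_K\subseteq\pi_{F'}$ with coefficients in $A[\ell^\infty]$ are cofinitely generated. Applying $V_\ell$ and \eqref{Rational}, we get an exact sequence
\[ 0\to H^1(G',W)\to H^1(\pi_{F'},V)\to V_\ell\big(\Sel_A(K)_\ell^{G'}\big)\to H^2(G',W)\to H^2(\pi_{F'},V). \]
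By the previous paragraph, $H^1(\pi_{F'},V)=V_\ell(\Sel_A(F')_\ell)$ and the arrow leaving this space is $V_\ell(a_{K/F'})$.

Now use the Hochschild--Serre sequence for $\ov\pi_{F'}\subseteq\pi_{F'}$. Since $V^{\ov\pi_{F'}}$ has weight $-1$, it gives $H^1(\pi_{F'},V)=\cH^\phi$. It also gives an injection $\cH_\phi\hookrightarrow H^2(\pi_{F'},V)$. Inflation is compatible with the spectral sequences. By Proposition \ref{Cohomology}, the last arrow above is therefore the natural map $P_\phi\to\cH_\phi$ followed by this injection. This proves the three isomorphisms; note that a $G_{F'}$-equivariant map $\n\to V$ takes values in $W$.

The inequalities follow from $\dim P_\phi=\dim P^\phi\leqslant\dim\n\cdot\dim W$. Since $V$ is semisimple, a constituent that it shares with $\g$ is a constituent of $W$. So the last claim follows from Proposition \ref{Cohomology}.
\end{proof}

\begin{rem}\
\begin{itemize}
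\item[\bf 1.] The first inequality says that $\corank\Sel_A(K)_\ell^{G'}\leqslant\corank\Sel_A(F')_\ell$. Thus, if $\Sel_A(F')_\ell$ is finite, so is $\Sel_A(K)_\ell^{G'}$ for every $K$.
\item[\bf 2.] The kernel and cokernel are finite if $W=0$. They are also finite if $\n=0$, that is, if $\g$ is reductive, which is the analogue of a condition in \cite{Gr}. These two cases contain those of \cite[Theorems 3.2 and 3.7]{BV}.
\item[\bf 3.] The mere boundedness of the coranks, without open decomposition groups, can already be extracted from the proof in \cite{BV}, where the local kernels are shown to be finite. What is new is their exact value.
\end{itemize}
\end{rem}

\begin{cor}\label{Few}
Given $K/F$, there are simple abelian varieties $X_1,\dots,X_t$ over $K$, with $0\leqslant t\leqslant d-1$, which have the following property. For any $A/F$, all the maps $a_{K/F'}$ have finite kernel and cokernel if and only if no $X_i$ is an isogeny factor of $A$ over $K$.
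\end{cor}

\begin{proof}
An abelian variety $X/K$ descends to some $F'$, and any two descents agree over a larger layer. So $k(X)=\dim\Hom_\g(\n,(V_\ell X)^{G_K})$ is well defined. It is invariant under isogeny and additive on products. By Theorem \ref{CT}, the finiteness in question holds if and only if $k(A)=0$.

Let $X_1,\dots,X_t$ be simple and pairwise non-isogenous, with $k(X_i)\neq0$. Over a large $F'$, each $V_\ell X_i$ shares a constituent with $\n$. By the theorem of Zarhin and Mori these constituents are distinct. Hence $t\leqslant\dim\n\leqslant d-1$, and a maximal such family has the required property.
\end{proof}

\begin{exe}\label{Sharp}
The bound of Theorem \ref{CT} is attained for all $d$, $g$ and $\ell\neq p$. Let $q=q_0^2$ and let $F$ be the function field of the Hermitian curve $y^{q_0}+y=x^{q_0+1}$ over $\F_q$. Its Jacobian is isogenous to a power of an elliptic curve $E$ with Frobenius endomorphism $-q_0$, and has dimension $q_0(q_0-1)/2$. Choose $q_0$ with $q_0(q_0-1)\geqslant d-1$.

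Frobenius acts on the Tate module of the Jacobian as a scalar. So the fundamental group of the projective curve has a quotient $G=\Z_\ell^{d-1}\rtimes\Gamma$, where $\Gamma$ is the closed subgroup of $\Z_\ell^\times$ generated by $-q_0$. Here $\n=\Q_\ell^{d-1}$. For the constant variety $A=E^g$, the group $G_F$ acts on $\n$ and on $V$ through the same character. Hence $\corank\Ker(a_{K/F})=2g(d-1)$.
\end{exe}

\section{Cokernels for $\ell\neq p$}\label{SecCoker}

Put
\[ r_{an}=\ord_{s=1}L(A/F',s),\qquad r_{Sel}=\corank\Sel_A(F')_\ell,\qquad \delta=\dim\big(\cH^\phi\cap(\phi-1)\cH\big). \]
The Euler factors above $S$ have neither zero nor pole at $s=1$, and $H^2_c(\ov U{}',V^*(1))$ has weight $1$. By Grothendieck's formula, $r_{an}$ is therefore the algebraic multiplicity of the eigenvalue $1$ of $\phi$ on $H^1_c(\ov U{}',V^*(1))$, and hence on its Poincar\'e dual $\cH$.

By Theorem \ref{CT}, $r_{Sel}$ is the number of Jordan blocks of $\phi$ on $\cH$ for this eigenvalue, and $\delta$ is the number of those of size at least $2$. Thus
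\begin{equation}\label{Delta}
\delta\leqslant r_{an}-r_{Sel},\qquad\text{and}\qquad\delta=0\iff r_{an}=r_{Sel}.
\end{equation}
Together with \eqref{Delta}, the next theorem proves Theorem \ref{B}.

\begin{thm}\label{CokerThm}\
\begin{itemize}
\item[\bf 1.] The corank of $\Coker(a_{K/F'})$ is at most $\delta$.
\item[\bf 2.] It is also at most the corank of the image of $\Ker(a_{K/F'})$ in $\Sha(A/F')$.
\item[\bf 3.] Take $F'=F$. For every nonzero $A/F$ there is an $\ell$-adic Lie extension $K/F$, unramified outside $S$, with $\corank\Ker(a_{K/F})=r_{Sel}$ and $\corank\Coker(a_{K/F})=\delta$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf 1.} Put $Q=P\cap(\phi-1)\cH$. The kernel of $P_\phi\to\cH_\phi$ is $Q/(\phi-1)P$, which is a quotient of $Q_\phi$. Since $\dim Q_\phi=\dim Q^\phi$, we obtain
\begin{equation}\label{CokBound}
\corank\Coker(a_{K/F'})\leqslant\dim\big(P^\phi\cap(\phi-1)\cH\big)\leqslant\delta.
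\end{equation}
If $\phi$ is semisimple on $P$, then $P^\phi\to P_\phi$ is bijective and the first inequality is an equality.

{\bf 2.} Through its Kummer class and Poincar\'e duality, a point $y\in B(F')$ defines a $\phi$-invariant linear form on $\cH$. By Schneider's theorem \cite{Sc}, the value of this form on the Kummer class of $x\in A(F')$ is, up to sign, the N\'eron--Tate pairing of $x$ and $y$, normalized so as to be rational. That pairing is non-degenerate modulo torsion, and invariant forms vanish on $(\phi-1)\cH$. Hence
\[ (A(F')\otimes\Q_\ell)\cap(\phi-1)\cH=0. \]
So $P^\phi\cap(\phi-1)\cH$ injects into the image of $P^\phi$ in $\cH^\phi/(A(F')\otimes\Q_\ell)=V_\ell(\Sha(A/F')[\ell^\infty])$. Now apply \eqref{CokBound}.

{\bf 3.} Choose cocycles $\xi_1,\dots,\xi_t:\pi_F\to V$ whose classes span $H^1(\pi_F,V)$. Together with the action on $V$, they define a homomorphism
\[ \pi_F\longrightarrow V^t\rtimes GL(V). \]
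Let $K$ be the fixed field of its kernel. The image $G$ is an infinite compact $\ell$-adic Lie group, and $W=V$. All the $\xi_i$ factor through $G$, so $P^\phi=\cH^\phi$. This gives the corank of the kernel.

By Proposition \ref{Cohomology}, $\n$ acts trivially on $V$, so it is a subrepresentation of $V^t$ and hence semisimple. Tensor products of semisimple representations are semisimple in characteristic zero. Therefore $\Hom(\n,V)$ is semisimple, and so is its subrepresentation $P$. This means that $\phi$ is semisimple on $P$. Both inequalities in \eqref{CokBound} are thus equalities.
\end{proof}

\begin{exe}
Let $K$ be generated by all $\ell$-power division points of $A(F)$. It arises from the construction in part 3, applied to the Kummer cocycles $\xi_i$ of generators $x_1,\dots,x_t$ of $A(F)$.

The class of $\xi_i$ corresponds to the $i$-th projection $\n\subseteq V^t\to V$. By semisimplicity every $G'$-equivariant map $\n\to V$ extends to $V^t$. So the theorem of Zarhin and Mori gives
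\[ P^\phi=\sum_i\big(\End_{F'}(A)\otimes\Q_\ell\big)x_i\subseteq A(F')\otimes\Q_\ell. \]
Hence $\Ker(a_{K/F})$ has corank equal to the rank of $A(F)$. By part 2, all the cokernels are finite, with no assumption on Tate--Shafarevich groups.
\end{exe}

\section{Uniform bounds for $\ell\neq p$}\label{SecBound}

We say that $A$ has \emph{no isotrivial factor} if, over an algebraic closure of $F$, it has no nonzero isogeny factor defined over $\ov\F_q$. In that case $A(F'\ov\F_q)$ and $B(F'\ov\F_q)$ are finitely generated, by the Lang--N\'eron theorem. So the invariants and coinvariants of $V$ under $\ov\pi_{F'}$ vanish.

\begin{thm}\label{Bounded}
Consider the following conditions:
\begin{itemize}
\item[\bf a.] a single power of $\ell$ kills $\Ker(a_{K/F'})$ and $\Coker(a_{K/F'})$ for all $F'$;
\item[\bf b.] $D$ is finite and $A[\ell](K_w)=0$ for all $w\in R$.
\end{itemize}
Then {\bf b} implies {\bf a}. If in addition $\ell\nmid|I_w||\Phi_w|$ for all $w\notin R$, then {\bf b} implies that the kernels and cokernels have bounded order.

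Conversely, assume that $K\supseteq F_\infty$, and that either $d\geqslant3$, or $d=2$ and $A$ has no isotrivial factor. Then {\bf a} implies {\bf b}.
\end{thm}

\begin{proof}
Assume {\bf b}. For $w\in R$ we have $\cK_{v'}=H^1(G'_w,A[\ell^\infty](K_w))=0$. So Lemma \ref{FinInertia} bounds the exponent of the group $\cK$ in \eqref{Snake}. The groups $H^i(G',D)$ are killed by $|D|$, and {\bf a} follows. Under the additional hypothesis $\cK=0$, and the orders of $H^1(G',D)$ and $H^2(G',D)$ are bounded by \cite[Lemma 3.1]{BV}.

Now assume {\bf a} and the hypotheses of the converse.

\smallskip
\emph{The places in $R$.} Suppose that $w\in R$ lies above $v$ and that $A[\ell](K_w)\neq0$. By Lemma \ref{Local}, $G_{K_w}$ has order prime to $\ell$. Hence $A[\ell^\infty](K_w)$ is a direct summand of $A[\ell^\infty]$, and $V_w=V^{G_{K_w}}$ is nonzero.

Take $F'/F$ Galois, and so large that $G'$ is pro-$\ell$ and $I_w\cap G'$ acts unipotently on $V_w$. This is possible by Grothendieck's monodromy theorem. Put $L=F'F_\infty$. As $G'$ is pro-$\ell$, we have $\Gal(K/L)=H'$ and $H'\cap G_w=I_w\cap G'\simeq\Z_\ell$. So the group
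\[ H^1(L_w,A[\ell^\infty])=H^1(I_w\cap G',A[\ell^\infty](K_w)) \]
has corank $\dim(V_w)_{I_w\cap G'}\geqslant1$. Since $L/F$ is Galois, the same holds at every place of $L$ above $v$. The number $t$ of these places is finite and at least $[G:G'G_w]$.

On $\ov U{}'$ there is an exact sequence
\[ H^1(\ov U{}',A[\ell^\infty])\to\bigoplus_{x}H^1(\mathcal I_x,A[\ell^\infty])\to H^2_c(\ov U{}',A[\ell^\infty])=A[\ell^\infty](-1)_{\ov\pi_{F'}}, \]
where the $\mathcal I_x$ are the absolute inertia groups at the removed points. Take invariants under $\Gal(L\ov\F_q/L)$, whose order is prime to $\ell$. We find that the cokernel of the localization map in \eqref{SelS} has corank at most $e=\dim V_{\ov\pi_{F'}}\leqslant2g$.

Let $Y\subseteq H^1(\pi_L,A[\ell^\infty])$ consist of the classes that vanish above $S\setminus\{v\}$. Then $Y/\Sel_A(L)_\ell$ has corank at least $t-e$. The local cohomology of $K$ vanishes above $v$, so restriction maps $Y$ into $\Sel_A(K)_\ell^{H'}$. Its kernel has corank at most $\dim P\leqslant2g(d-1)$. Therefore the group
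\[ C=\Coker\big\{\Sel_A(L)_\ell\to\Sel_A(K)_\ell^{H'}\big\} \]
contains a cofinitely generated subgroup of corank at least $t-e-\dim P$.

This number is positive for large $F'$. If $d\geqslant3$, then $G_w$ has infinite index, so $t$ can be made larger than $2gd$. If $d=2$ and $A$ has no isotrivial factor, then $e=0$. In that case $\g$ is solvable, so $\h=\n$ acts trivially on $W$; this forces $W=0$ and $P=0$.

Hence $C$ contains $\Q_\ell/\Z_\ell$. But $C$ is the direct limit of the groups $\Coker(a_{K/F''})$ over the finite layers $F''$ of $L/F'$, so this contradicts {\bf a}.

\smallskip
\emph{The group $D$.} If $R\neq\emptyset$, the previous step gives $D=0$. So let $R=\emptyset$. By \eqref{Snake} and Lemma \ref{FinInertia}, the groups $H^1(G',D)$ have bounded exponent. The same then holds for $H^1(G',D_{div})$, where $D_{div}\simeq(\Q_\ell/\Z_\ell)^u$ is the divisible part of $D$.

Suppose $u\geqslant1$ and fix $n\geqslant1$. Let $G'=G_0^{\ell^N}$, with $G_0$ open and uniform and $N$ large. Then $G'$ acts trivially on $D[\ell^n]$ and has $(\Z/\ell^n)^d$ as a quotient \cite[Chapter 4]{DdSMS}. So $H^1(G',D_{div}[\ell^n])$ contains $(\Z/\ell^n)^{du}$.

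The kernel of $H^1(G',D_{div}[\ell^n])\to H^1(G',D_{div})$ is $D_{div}^{G'}/\ell^n$, which has at most $u$ generators. Since $u<du$, it cannot contain $\ell^{n-1}(\Z/\ell^n)^{du}$. Thus $H^1(G',D_{div})$ has an element of order $\ell^n$. As $n$ is arbitrary this is a contradiction, and $D$ is finite.
\end{proof}

\begin{rem}\label{BoundRem}\
\begin{itemize}
\item[\bf 1.] The condition $K\supseteq F_\infty$ fails only when $\g$ is semisimple. Indeed, if it fails, then $\g=[\g,\g]$ by Lemma \ref{Structure}. So $\det\n$ has finite order, and the negativity of the weights forces $\n=0$.
\item[\bf 2.] Some restriction is needed when $d=2$. Take $F=\F_q(z)$, $K=F(\mu_{\ell^\infty},z^{1/\ell^\infty})$ and $A$ constant with $A[\ell](\F_q)\neq0$. Then {\bf b} fails. However, every layer has genus $0$ and Selmer classes are unramified, so they come from the constant field and vanish. Hence {\bf a} holds.
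\end{itemize}
\end{rem}

\section{Control theorem for $\ell=p$}\label{Secp}

Now let $\ell=p$. When $R\neq\emptyset$ there is no theory of weights for $G$. The next lemma shows that, up to finite groups, the kernel depends only on a quotient of $G$ which satisfies $(*)$. The argument with degrees of Hodge bundles goes back to R\"ossler \cite{Ro}.

\begin{lem}\label{Etale}
Let $F_1/F'$ be a finite separable extension over which $A$ is semistable. There is an integer $m$ such that, if $E$ is the maximal unramified extension of any completion of $F_1$, then
\begin{itemize}
\item[\bf 1.] $G_E$ acts trivially on $W$;
\item[\bf 2.] $p^m$ kills the kernel of $H^1(E,D)\to H^1(E,A)$.
\end{itemize}
\end{lem}

\begin{proof}
View $D_n=D[p^n]$ as an \'etale subgroup scheme of $A$ and put $A_n=A/D_n$. Let $\cA_n$ be the N\'eron model of $A_n$ over the projective curve of $F_1$. Let $\omega_n$ be the determinant of its cotangent bundle along the zero section.

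The \'etale isogeny $A_n\to A_{n+1}$ induces a nonzero map $\omega_{n+1}\to\omega_n$. Also $\deg\omega_n\geqslant0$, because $A_n$ is semistable \cite[V.2.2]{FC}. So these maps are isomorphisms from some index $m$ on. Hence $\cA_m\to\cA_n$ is \'etale for all $n\geqslant m$.

Fix a place. Let $X_n$ and $Y_n$ be the character groups of the toric parts of the reductions of $A_n$ and of its dual. By \cite[IX.11.5]{SGA}, the component group $\Phi_n$ lies in a functorial exact sequence
\[ 0\to Y_n\to\Hom(X_n,\Z)\to\Phi_n\to0. \]
In characteristic $p$, an \'etale isogeny of tori of $p$-power degree is an isomorphism. So for $n\geqslant m$ the maps $X_{n+1}\to X_n$ are bijective, and the maps $\Phi_n\to\Phi_{n+1}$ are surjective. There are only finitely many bad places. After enlarging $m$ we may therefore assume that, at every place, $\Phi_m\to\Phi_n$ and hence $Y_m\to Y_n$ are bijective for all $n\geqslant m$.

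{\bf 1.} Let $z\in D_n/D_m$ be defined over a finite separable extension $E'/E$. The lattices do not change over $E'$, so $A_m\to A_n$ is bijective on component groups over $E'$ too. Thus $z$ lies in the identity component of the N\'eron model of $A_m$ over $\cO_{E'}$, which by semistability is the base change of $\cA_m^0$. So $z$ is an $\cO_{E'}$-point of the \'etale $\cO_E$-scheme $\Ker(\cA_m\to\cA_n)$. Since $\cO_E$ is strictly henselian, $z$ is defined over $E$. Hence $G_E$ acts trivially on $D/D_m$ and on $W=V_p(D/D_m)$.

{\bf 2.} The map $\cA_m\to\cA_n$ is \'etale and surjective on special fibres. By Hensel's lemma, $A_m(E)\to A_n(E)$ is surjective. Equivalently, $H^1(E,D_n/D_m)\to H^1(E,A_m)$ is injective. In the limit, $H^1(E,D/D_m)\to H^1(E,A_m)$ is injective. So a class in $H^1(E,D)$ that vanishes in $H^1(E,A)$ comes from $H^1(E,D_m)$.
\end{proof}

Let $\fj\subseteq\g$ be the span of the Lie algebras of all the $I_w$. It is stable under $G$, hence an ideal. Let $\n_0$ be the nilpotent radical of $\g/\fj$.

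\begin{thm}\label{CTp}
For every $F'$,
\[ \corank\Ker(a_{K/F'})=\dim\Hom_{G'}(\n_0,W). \]
If $R=\emptyset$, then $\Coker(a_{K/F'})$ is cofinitely generated, of corank at most this number.
\end{thm}

\begin{proof}
\emph{Finite inertia.} If $R=\emptyset$, then $\n_0=\n$, and the group $\cK$ in \eqref{Snake} is finite by Lemma \ref{FinInertia}. So the kernel has corank $\dim H^1(G',W)$, and the cokernel is cofinitely generated of corank at most $\dim H^2(G',W)$. Proposition \ref{Cohomology} gives both claims.

\emph{Arbitrary inertia.} By \eqref{Snake} we may assume $W\neq0$. Every $I_w$ has an open subgroup which is the image of one of the groups $G_E$ of Lemma \ref{Etale}. Hence $\fj$ acts trivially on $W$.

Take an open normal uniform subgroup $G_0$ of $G$, contained in $G'$ and so small that it acts on $W$ through the exponential. Put $J=\exp(\fj\cap\log G_0)$. This is a closed normal subgroup of $G$ with Lie algebra $\fj$ \cite[Proposition 4.31]{DdSMS}, and it acts trivially on $W$. The field $K_0=K^J$ contains $F'$, has finite inertia groups over $F$, and satisfies $V_p(A[p^\infty](K_0))=W$. The first case gives
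\[ \Hom_{G'}(\n_0,W)=H^1(G'/J,W)=V_p\big(\Ker(a_{K_0/F'})\big)\subseteq V_p\big(\Ker(a_{K/F'})\big)\subseteq H^1(G',W). \]

Let $\xi\in V_p(\Ker(a_{K/F'}))$, viewed as a map $\Q_p\to H^1(G',D)$. Its values are Selmer classes. By Lemma \ref{Etale}, their restrictions to $G_E$ are killed by $p^m$, so they vanish because $\Q_p$ is divisible. Since inflation is injective on $H^1$, the class $\xi$ vanishes on an open subgroup of every $I_w$.

The homomorphism $\xi|_J:J\to W$ therefore has zero differential. It is zero, because $J$ is compact and $W$ is torsion-free. Thus $\xi\in H^1(G'/J,W)$, and the first inclusion above is an equality.
\end{proof}

The statement on cokernels does not extend to infinite inertia. The next example also shows that the hypothesis of open decomposition groups in \cite[Theorem 5.3]{BV} cannot simply be dropped.

\begin{exe}\label{Unbounded}
Let $A/F$ be a non-isotrivial elliptic curve with $\Sel_A(F)_p$ finite and with a place $v$ of split multiplicative reduction. For odd $p$ one can take $y^2=x(x-1)(x-z)$ over $\F_p(z)$ and $v=(z-1)$: its $L$-function is $1$, so its Selmer group is finite by \cite{KT}. A non-isotrivial elliptic curve has only finitely many $p$-power torsion points over a separable closure (see \cite[Remark 5.4]{BV}). Hence $W=0$ in every tower and all the kernels are finite.

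Let $u$ be a place of good ordinary reduction. The principal units at any place form a group isomorphic to $\Z_p^{\mathbb N}$. So class field theory provides a $\Z_p$-extension $L=\bigcup L_n$, ramified exactly at $u$, in which $v$ splits completely. It also provides a $\Z_p^2$-extension $L'$, unramified outside $v$, with open inertia group at $v$. Put $K=LL'$.

By the last assertion of \cite[Theorem 5.3]{BV}, the map $a_{L/F}$ has finite cokernel. So the dual of $\Sel_A(L)_p$ is a finitely generated torsion Iwasawa module. Hence $\corank\Sel_A(L_n)_p\leqslant\lambda$ for some $\lambda$ independent of $n$.

For $w|v$ we have $G_w\simeq\Z_p^2$, and the Tate parametrization gives
\[ H^1(G_w,A(K_w))=\Ker\big\{H^2(G_w,\Z)\to H^2(G_w,K_w^\times)\subseteq\Q/\Z\big\}. \]
This group has corank at least $1$, and $L_n$ has $p^n$ places above $v$. By \cite{GT}, the cokernel of
\[ H^1(L_n,A)[p^\infty]\to\bigoplus_xH^1(L_{n,x},A)[p^\infty] \]
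is dual to the compact Selmer group, so it has corank at most $\lambda$. Therefore, for $F'=L_n$, the group $\cK$ in \eqref{Snake} has corank at least $p^n-\lambda$. It follows that
\[ \corank\Coker(a_{K/L_n})\geqslant p^n-\lambda. \]
\end{exe}

\subsection{Final summary}
For every $\ell$, the corank of the kernel is given by Theorems \ref{CT} and \ref{CTp}. For $\ell\neq p$, and for $\ell=p$ with finite inertia, it also bounds the corank of the cokernel. In these cases the simultaneous finiteness of the two groups is decided unconditionally.

Two questions remain for $\ell\neq p$. The first is whether the cokernel is always finite, which by Theorem \ref{CokerThm} is equivalent to the conjectural equality $r_{an}=r_{Sel}$. The second is whether the converse in Theorem \ref{Bounded} holds when $\g$ is semisimple.

\end{document}
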